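\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\calF}{{\mathcal F}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\newcommand{\demph}[1]{{\sl #1}}

\title{Cutting Out Amoebas}
\author{Claude}
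\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 An amoeba basis of a subvariety of an algebraic torus is a subset of its ideal whose hypersurface amoebas intersect in its amoeba.
 We attach to a nondegenerate irreducible variety finitely many polynomials, its circuits.
 We show that if any finite subset of the ideal cuts out the amoeba up to a nowhere dense set, then the circuits do, and that this is equivalent to a condition on the boundary of the amoeba.
 When the reduced amoebas of the circuits have no flat discs in their boundaries, the nowhere dense set is empty, and we obtain a necessary and sufficient condition for a finite amoeba basis.
 Having such a basis is not invariant under Galois conjugation.
\end{abstract}

\maketitle

\section{Introduction}

The linear forms of minimal support that vanish on a linear space, its circuits, cut out both the space and its tropical variety~\cite{BJSST}.
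The tropical variety of any irreducible variety is cut out by finitely many hypersurfaces obtained by projecting along subtori~\cite{HT}.
In these settings a finite description exists, and one knows where to look for it.
For amoebas a finite description need not exist, and we are not aware of a general way to recognize when it does.

Purbhoo~\cite{Purbhoo} proved that the amoeba $\scrA(V)$ of a variety $V\subset(\CC^\times)^n$ is the intersection of the amoebas of all polynomials in its ideal.
Following Schroeter and de Wolff~\cite{SdW}, $V$ has a finite amoeba basis if finitely many of these suffice.
Examples include generic zero-dimensional complete intersections~\cite{N0,SdW}, complete intersections with affinely independent Newton polytopes~\cite{NS}, and the varieties of matrices of nonmaximal rank, which Goucha and Gouveia~\cite{GG} treated using Helly's Theorem.
In the other direction, Nisse and Sottile~\cite[Thm.~5.4]{NS} showed that the amoeba of a nondegenerate irreducible variety with a finite amoeba basis has dimension $n$.
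They posed the problem of identifying the varieties that have such a basis.

We solve this problem for irreducible varieties up to a nowhere dense set.
A nondegenerate irreducible variety $V$ of codimension $c$ has at most $\binom{\dim V}{c-1}$ circuits, which are polynomials in its ideal defined by elimination.
The boundaries of the amoebas in a finite basis must cover the boundary of $\scrA(V)$; comparing these boundaries goes back to~\cite{N1,SdW}.
Our main result, Theorem~\ref{T:main}, is a converse.
If the boundary of $\scrA(V)$ is covered in this way by any finite subset of the ideal, then $\scrA(V)$ is the closure of the interior of the intersection of the amoebas of the circuits.
Moreover, every circuit divides a member of every finite amoeba basis.
A search among polynomials of unbounded degree is thereby replaced by a single test, which is decidable.

The intersection of the amoebas of the circuits can then exceed $\scrA(V)$ only inside finitely many affine subspaces of codimension at least two.
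We show that there is no excess under a convexity hypothesis on the circuits, which holds automatically when $\dim V\leq c+1$.
In that case $V$ has a finite amoeba basis if and only if its circuits form one.
We have not been able to remove this hypothesis.
We also give a family of threefolds in $(\CC^\times)^5$, depending on $\tau\in\CC$, that have a finite amoeba basis exactly when $\tau\in[-2,2]$.
Thus no purely algebraic criterion exists.

As in~\cite{SdW}, the members of an amoeba basis lie in the ideal of $V$.
The definition in~\cite{NS} does not require this.
Proposition~\ref{P:start} recovers the theorem of Nisse and Sottile in their generality, but our characterization uses the requirement.

Section~\ref{S:background} fixes notation.
In Section~\ref{S:circuits} we define circuits, state our results, and give examples.
Sections~\ref{S:boundary} and~\ref{S:slices} study the boundary of an amoeba and the slices along which it is ruled.
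We prove the main theorem in Section~\ref{S:main} and treat the excess in Section~\ref{S:excess}.

\section{Amoebas and subtori}\label{S:background}

The \demph{amoeba} $\scrA(V)$ of a subvariety $V\subset(\CC^\times)^n$ is its image under the proper map $\Log(z)=(\log|z_1|,\dotsc,\log|z_n|)$.
For a nonzero Laurent polynomial $f$, the complement of the amoeba $\scrA(f)$ of its hypersurface has finitely many components, and they are convex~\cite[Ch.~6]{GKZ}.
We use logarithmic coordinates to identify all tangent spaces of $(\CC^\times)^n$ with $\CC^n$, so that the differential of $\Log$ is the real part.

Call a subset of $\RR^n$ \demph{tame} if its image under the coordinatewise exponential is semi-algebraic.
Amoebas are tame, and tame sets have the dimension theory and the stratifications of semi-algebraic sets~\cite[Chs.~2, 9]{BCR}.
An affine subspace with a nonempty relatively open tame subset is a translate of a rational subspace (see the proof of~\cite[Lem.~5.6]{NS}).
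If $V$ is irreducible and $\dim\scrA(V)=n$, then $\Log$ is a submersion on a dense open subset of $V$, so $\scrA(V)$ is the closure of its interior.

Let $V$ be irreducible of codimension $c\geq1$.
Fix a countable algebraically closed field $\Bbbk\subset\CC$ over which the varieties under discussion are defined.
A point of $V$ is \demph{generic} if it lies on no proper subvariety defined over $\Bbbk$.
Generic points are dense in the classical topology.

A rational subspace $L\subset\RR^n$ is the amoeba of a subtorus $\TT_L$.
Write $L_\CC$ for its complexification and $\pi_L$ for the quotient maps by $\TT_L$ and by $L$.
Set
\[
  V_L\ :=\ \overline{\TT_L\cdot V}\,,\qquad V/L\ :=\ \overline{\pi_L(V)}\,,\qquad r(L)\ :=\ \dim V_L-\dim V\,.
\]
The \demph{rank} $r(L)$ is the dimension of the image of $L_\CC$ in $\CC^n/T_vV$, for any generic $v\in V$.
The \demph{stabilizer} of a variety is the largest rational subspace whose torus preserves it.
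The \demph{closure} $\cl(L)$ is the stabilizer of $V_L$, which is the largest rational subspace containing $L$ of the same rank.
We say $L$ is \demph{closed} if $L=\cl(L)$.
Intersections of closed subspaces are closed.
Write $L_0:=\cl(0)$; replacing $V$ by $V/L_0$, we may assume that $L_0=0$ when convenient.
If $F$ is closed of rank $c-1$, the hypersurface $V_F$ is an \demph{eliminant} of $V$.
The components of $\RR^n\smallsetminus\scrA(V_F)$ are the \demph{chambers of type $F$}.

An \demph{$L$-fiber} of $V$ is an irreducible component $Y$ of $V\cap\pi_L^{-1}(y)$, where $y\in V/L$ is generic.
After a translation we regard it as a subvariety of $\TT_L$, and we enlarge the field of definition accordingly.
Generic points of $Y$ are generic in $V$.
Hence $Y$ has codimension $r(L)$ in $\TT_L$, and $\dim Y_M=\dim Y+r(M)$ for every rational $M\subset L$.
The $L$-fibers of $V_M$ over $y$ are these varieties $Y_M$.
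Draisma, Rau, and Yuen~\cite{DRY} proved that any irreducible $Y\subset\TT_L$ satisfies
\begin{equation}\label{Eq:DRY}
  \dim\scrA(Y)\ =\ \min\{2\dim Y_M-\dim M \mid M\subset L\mbox{ rational}\}\,.
\end{equation}
Thus the amoebas of all $L$-fibers have the same dimension.
Call $L$ \demph{thick} if this dimension is $\dim L$.

The variety $V$ is \demph{degenerate} if it lies in a translate of a proper subtorus.
Suppose that $\nu\cdot\Log$ is bounded above on $V$, or has a local maximum at a smooth point, for some real linear form $\nu\neq0$.
Being pluriharmonic, it is then constant.
The tropical variety of $V$, a rational fan~\cite{Berg,BiGr}, therefore spans a proper rational subspace $L$.
So $V/L$ is a point and $V$ is degenerate.
In particular, the amoeba of a nondegenerate variety lies in no half-space.

\section{The circuits of a variety}\label{S:circuits}

A \demph{finite amoeba basis} of $V$ is a finite set of nonzero polynomials in its ideal $I(V)$ whose amoebas intersect in $\scrA(V)$.
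A degenerate variety has one if and only if it has one as a subvariety of the smallest translated subtorus containing it, so we consider nondegenerate varieties.

\begin{definition}
 An \demph{atom} of $V$ is a closed subspace $L$ of rank one with $\dim L\geq\dim L_0+2$.
 A \demph{circuit} of $V$ is an eliminant $V_F$, or its defining polynomial, where $F$ is the closure of a sum of atoms.
 Let $\scrB(V)$ be the intersection of the amoebas of all circuits, which is $\RR^n$ if there are none.\hfill$\diamond$
\end{definition}

By~\eqref{Eq:DRY}, the atoms are exactly the thick closed subspaces of rank one.

\begin{lemma}\label{L:atoms}
 Suppose that $L_0=0$.
 \begin{enumerate}
  \item If the sum $L$ of atoms $L_1,\dotsc,L_s$ has rank $s$, then it is direct and $\cl(L)$ is thick.
   The $L$-fiber through a generic point $v$ is $vG_1\dotsb G_s$, where $vG_j$ is the $L_j$-fiber through $v$.
   This applies to any two distinct atoms.
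  \item A rational subspace $L$ contains at most $\dim L-r(L)$ atoms.
   The sum of two atoms contains no third.
 \end{enumerate}
\end{lemma}

\begin{proof}
 In (1), the images of the $L_{j,\CC}$ in $\CC^n/T_vV$ are independent lines.
 The intersection of $L_j$ with the sum of the others has rank zero, so it is $0$, and
 \[
   T_vV\cap L_\CC\ =\ S_1(v)\oplus\dotsb\oplus S_s(v)\,,\qquad\mbox{where } S_j(v):=T_vV\cap L_{j,\CC}\,.
 \]
 This holds near $v$, so by the constant rank theorem the $L$-fiber is locally the product of the $L_j$-fibers.
 The description of the fiber follows, and $L$ is thick.
 Choose a generic $v$ with $\re(T_vV\cap L_\CC)=L$.
 As $\cl(L)$ has the rank of $L$, the space $T_vV\cap\cl(L)_\CC$ surjects onto $(\cl(L)/L)_\CC$.
 Its real part is then $\cl(L)$, which is therefore thick.

 For (2), the map $v\mapsto S_j(v)$ is not constant on an $L_j$-fiber, as that is not a translated subtorus.
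 By (1) it is constant on the fibers of every other atom.
 Thus at a generic point there are $w_j\in S_j(v)$ with $dS_j(w_j)\neq0$, while $dS_j$ vanishes on $S_i(v)$ for $i\neq j$.
 So $w_j\notin\sum_{i\neq j}S_i(v)$.
 Since $T_vV\cap L_\CC$ has dimension $\dim L-r(L)$, both claims follow.
\end{proof}

Thus $V$ has at most $k:=\dim V-\dim L_0$ atoms and at most $\binom{k}{c-1}$ circuits.

\begin{theorem}\label{T:main}
 Let $V\subsetneq(\CC^\times)^n$ be nondegenerate and irreducible.
 The following are equivalent.
 \begin{enumerate}
  \item[(i)] There are nonzero $f_1,\dotsc,f_s\in I(V)$ such that $\bigcap_j\scrA(f_j)\smallsetminus\scrA(V)$ is nowhere dense.
  \item[(ii)] There are nonzero $f_1,\dotsc,f_s\in I(V)$ such that $\partial\scrA(V)\subset\bigcup_j\partial\scrA(f_j)$.
  \item[(iii)] The amoeba $\scrA(V)$ is the closure of the interior of $\scrB(V)$.
 \end{enumerate}
 If $f_1,\dotsc,f_s$ are as in {\rm(i)} or {\rm(ii)}, in particular if they form an amoeba basis, then every circuit divides some $f_j$.
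\end{theorem}

A \demph{flat disc} is a nonempty open subset of a two-dimensional affine subspace.
The \demph{reduced amoeba} of a circuit $V_F$ is $\scrA(V/F)\subset\RR^n/F$.

\begin{theorem}\label{T:excess}
 Under the conditions of Theorem~\ref{T:main}, $\scrB(V)\smallsetminus\scrA(V)$ lies in finitely many translates of rational subspaces of codimension at least two.
 It is empty unless the reduced amoeba of some circuit has a flat disc in its boundary.
\end{theorem}

\begin{corollary}\label{C:exact}
 Let $V\subsetneq(\CC^\times)^n$ be nondegenerate and irreducible, and suppose that no reduced amoeba of a circuit has a flat disc in its boundary.
 Then $V$ has a finite amoeba basis if and only if its circuits form one, if and only if it satisfies {\rm(ii)}.

 The hypothesis holds if, for each circuit $V_F$, either $n-\dim F\leq3$ or $V/F$ contains no translate of a two-dimensional subtorus.
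 In particular, it holds if $\dim V\leq c+1$.
\end{corollary}

\begin{proof}
 The equivalences follow from the two theorems.
 If $n-\dim F\leq3$, a flat disc is excluded by Corollary~\ref{C:hypersurface} below.
 A flat disc in the boundary of a convex complement component is a limit of parallel discs inside it.
 By Hurwitz's Theorem, $V/F$ then contains $z\exp(M_\CC)$, where $z\in V/F$ lies over the disc and $M$ is its direction.
 The Zariski closure of this set is a translated subtorus of dimension at least two.
 Finally, $\dim F\geq2(c-1)$ by Lemma~\ref{L:atoms}, so $n-\dim F\leq\dim V-c+2$.
\end{proof}

\begin{example}
 The $3\times m$ matrices of rank at most two have $k=m$ and $c=m-2$.
 Their maximal minors form an amoeba basis~\cite{GG}.
 By Theorem~\ref{T:main} and symmetry these minors are the circuits, so the bound $\binom{k}{c-1}=\binom{m}{3}$ is attained.\hfill$\diamond$
\end{example}

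\begin{example}
 Let $p$ be a nonconstant polynomial in one variable with $p(0)\neq0$, and let
 \[
   V\ :=\ \{(w,a,b,u,v)\in(\CC^\times)^5 \mid w=p(s),\ u=1+as,\ v=1+bs\ \mbox{ for some }s\in\CC\}\,.
 \]
 We claim that this threefold has a finite amoeba basis if and only if all roots of $p$ have the same absolute value.

 Eliminating $s$ from two of the three equations gives a hypersurface with a two-dimensional stabilizer.
 These stabilizers are three atoms, and by Lemma~\ref{L:atoms} there are no others, so the three hypersurfaces are the circuits.
 To given absolute values of the coordinates associate the sets
 \[
   I=\{|s| : |p(s)|=|w|\}\,,\qquad
   I'=\Bigl[\tfrac{||u|-1|}{|a|},\tfrac{|u|+1}{|a|}\Bigr]\,,\qquad
   I''=\Bigl[\tfrac{||v|-1|}{|b|},\tfrac{|v|+1}{|b|}\Bigr]\,.
 \]
 The corresponding point lies in $\scrA(V)$ when the three sets have a common point, and in $\scrB(V)$ when they meet pairwise.

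 Each component of $\{|p|\leq|w|\}$ contains a root and has connected boundary.
 If the roots lie on a circle $|s|=R$, then either there is one component or the boundary of every component meets that circle.
 So $I$ is an interval, and $\scrA(V)=\scrB(V)$ by Helly's Theorem on the line, in the manner of~\cite{GG}.
 Otherwise $I$ has a gap when $|w|$ is small.
 Choose $I'$ and $I''$ so that the interior of each meets $I$, while $I'\cap I''$ is a short interval within the gap.
 This is stable under perturbation, so (iii) fails and there is no finite amoeba basis.

 For $p=s^2+\tau s+1$ the condition is $\tau\in[-2,2]$.
 It holds for $\tau=1-\sqrt2$ and fails for the Galois conjugate $\tau=1+\sqrt2$.\hfill$\diamond$
\end{example}

We know no variety for which the excess in Theorem~\ref{T:excess} is nonempty.

\begin{conjecture}
 The conditions of Theorem~\ref{T:main} imply that $\scrA(V)=\scrB(V)$.
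\end{conjecture}

\section{The boundary of an amoeba}\label{S:boundary}

Let $A\subset\RR^n$ be a tame set that is the closure of its interior.
Then $\partial A$ has pure dimension $n-1$.
Away from a tame set of smaller dimension, it is an analytic hypersurface with $A$ on one side whose Gauss map has locally constant rank.
A \demph{face} of $A$ is a nonempty connected open subset of this locus.

On a face, the fibers of the Gauss map are locally affine subspaces~\cite[Lem.~2]{CL}.
They are tame, hence translates of rational subspaces, and by continuity they are all parallel to one rational subspace $L$, the \demph{direction} of the face.
(A similar use of rationality occurs in~\cite{DRY}.)
Near a point of the face, $A=\{\rho\circ\pi_L\leq0\}$, where $\{\rho=0\}\subset\RR^n/L$ is a smooth hypersurface with nondegenerate second fundamental form.
Only finitely many directions occur.

Part (3) of the next lemma is related to Mikhalkin's bound on the signature of the curvature of the boundary of an amoeba~\cite{Mi04}.

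\begin{lemma}\label{L:face}
 Let $V$ be irreducible with $\dim\scrA(V)=n$, and let $\Sigma$ be a face of $\scrA(V)$ with direction $L$.
 \begin{enumerate}
  \item For almost every $p\in\Sigma$, the set $\pi_L(V\cap\Log^{-1}(p))$ is finite and consists of generic points of $V/L$, at which the normal to $\Sigma$ is conormal to $V/L$.
  \item Generic points of $V$ lie over a dense subset of $\Sigma$.
  \item If $\Sigma$ lies in the boundary of an open convex set disjoint from $\scrA(V)$, then $V_L$ is a hypersurface.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $m:=n-\dim L$, and let $\nu\in L^\perp$ be the outer normal at $p$.
 The Gauss map is a submersion to $\PP(L^\perp)$, so for almost every $p$ the point $[\nu]$ has transcendence degree $m-1$ over $\Bbbk$.
 Fix such a $p$, let $v\in V$ lie over it, and set $y:=\pi_L(v)$ and $V_y:=V\cap\pi_L^{-1}(y)$.

 Consider a holomorphic arc in $V$ starting at a point of $V_y$ near $v$, whose image under $\pi_L$ is $\log y+t^aw+O(t^{a+1})$ in logarithmic coordinates.
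 Along it, $0\geq\rho=\re(t^a\nu\cdot w)+O(t^{a+1})$, and so
 \begin{equation}\label{Eq:arc}
   \nu\cdot w\ =\ 0\,.
 \end{equation}
 Let $S$ be the Zariski closure of $y$ over $\Bbbk$, let $s:=\dim S$, and let $K$ be the algebraic closure of $\Bbbk(y)$.
 The Zariski closure of $v$ over $\Bbbk$ maps submersively to $S$ at $v$, so $\nu\in(T_yS)^\perp$ by~\eqref{Eq:arc}.
 Now $\PP((T_yS)^\perp)$ has dimension $m-1-s$, and $[\nu]$ has at least this transcendence degree over $K$.
 Hence $\nu$ lies in no proper subspace of $(T_yS)^\perp$ defined over $K$.

 Suppose that $S\neq V/L$.
 Then $\dim V_y<\dim V-s$.
 Choose a $K$-point $v'\in V_y$ near $v$.
 Let $Q\subset(\CC^\times)^n/\TT_L$ be cut out by $s$ affine linear equations over $K$ and meet $S$ transversally at $y$.
 As $V\cap\pi_L^{-1}(Q)$ has dimension at least $\dim V-s$ at $v'$, it contains an irreducible curve through $v'$ that is defined over $K$ and does not lie in $V_y$.
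 A branch of this curve gives a vector $w\in T_yQ\smallsetminus T_yS$ that is defined over $K$ and satisfies~\eqref{Eq:arc}, a contradiction.
 Thus $y$ is generic in $V/L$.
 The pairs $(y,[\nu])$ with $y$ a smooth point of $V/L$ and $\nu$ conormal at $y$ form a variety of dimension $m-1$, so finitely many lie over our $[\nu]$.
 This proves (1).
 Generic points of $V$ are dense in $V_y$, and those near $v$ lie over $\Sigma$, which proves (2).

 For (3), shrink $\Sigma$ so that $\Log\colon V\to\RR^n$ has an analytic section over it, and take $v$ on this section, with $p$ as above.
 The map $V\to V/L$ is flat over $y$, hence open at $v$, so $\rho\circ\Log\leq0$ near $y$ in $V/L$.
 The section gives a real submanifold $R\subset V/L$ of dimension $m-1$ through $y$ on which $\rho\circ\Log=0$.
 The Hessian $h$ of $-\rho\circ\Log$ at $y$ vanishes on $T_yR$.
 In coordinates centered at $\pi_L(p)$ we may take $\rho=\nu-\psi$, where $\psi$ is a function on $\nu^\perp$ vanishing to second order whose Hessian $\psi''$ is positive definite.
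 As $\nu\cdot\Log$ is pluriharmonic,
 \[
   h(w)+h(\sqrt{-1}\,w)\ =\ \psi''(\re w)+\psi''(\im w)\ >\ 0
 \]
 for every nonzero $w\in T_y(V/L)\subset\nu^\perp_\CC$.
 So $T_yR$ contains no complex line, and $\dim V/L=m-1$.
\end{proof}

\begin{corollary}\label{C:hypersurface}
 Let $H$ be a nondegenerate irreducible hypersurface with stabilizer $L$.
 Every face of $\scrA(H)$ has direction $L$, and the logarithmic Gauss map $H\to\PP(L_\CC^\perp)$ is dominant.
 Over almost every point of $\partial\scrA(H/L)$ lie finitely many points of $H/L$, all generic.
\end{corollary}

\begin{proof}
 By~\eqref{Eq:DRY}, $\scrA(H)$ has full dimension.
 The direction of a face contains $L$, and it stabilizes $H$ by Lemma~\ref{L:face}(3).
 The rest follows from Lemma~\ref{L:face}(1).
\end{proof}

The first conclusion below contains~\cite[Thm.~5.4]{NS}.

\begin{proposition}\label{P:start}
 Let $V$ be nondegenerate and irreducible.
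 Let $f_1,\dotsc,f_s$ be nonzero Laurent polynomials whose amoebas contain $\scrA(V)$, with $\partial\scrA(V)\subset\bigcup_j\partial\scrA(f_j)$.
 Then $\dim\scrA(V)=n$.

 If each $f_j$ lies in $I(V)$, then the direction $F$ of any face of $\scrA(V)$ gives an eliminant $V_F$ whose equation divides some $f_j$, and the sets $\partial\scrA(V_F)$ cover $\partial\scrA(V)$.
\end{proposition}

\begin{proof}
 If $\dim\scrA(V)<n$, then $\scrA(V)=\partial\scrA(V)$ is covered by the boundaries of finitely many open convex sets.
 A nonempty open set of smooth points of $V$ then maps into one of these boundaries.
 A supporting linear form has a local maximum there, so $V$ is degenerate.

 Now replace each $f_j$ by an irreducible factor lying in $I(V)$, which preserves the hypotheses.
 Any face of $\scrA(V)$ contains a face of some $\scrA(f_j)$.
 By Corollary~\ref{C:hypersurface}, its direction $F$ is the stabilizer of the hypersurface of $f_j$.
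 That hypersurface contains $V_F$, so it equals $V_F$ by Lemma~\ref{L:face}(3).
 These smaller faces are dense in $\partial\scrA(V)$, which gives the last claim.
\end{proof}

\section{Slices of amoebas}\label{S:slices}

We will argue by induction, passing from an amoeba to the affine subspaces that rule its faces.
Let $V$ be irreducible and write $A:=\scrA(V)$.
For an affine subspace $\Lambda$, let $\partial_\Lambda X$ be the boundary of $X\cap\Lambda$ in $\Lambda$.

\begin{definition}
 A \demph{regular slice} for $V$ of rank $r(L)$ is a translate $\Lambda=x+L$ of a thick closed subspace such that the following hold.
 \begin{enumerate}
  \item[(R1)] The points of $V/L$ over $\pi_L(x)$ form a nonempty finite set of generic points.
  \item[(R2)] For any neighborhoods $N_1,\dotsc,N_t$ of these points in $V/L$, the set $\bigcap_a\Log N_a$ has nonempty interior in $\RR^n/L$.
  \item[(R3)] There are finitely many eliminants $V_F$, $F\in\calF$, with $\partial_\Lambda A\subset\bigcup_{F\in\calF}\partial_\Lambda\scrA(V_F)$.
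 \end{enumerate}
 By (R1), $A\cap\Lambda$ is the union of the amoebas of finitely many $L$-fibers, the \demph{fibers over $\Lambda$}, so it is the closure of its interior in $\Lambda$.
 The directions of its faces are the \demph{walls} of $\Lambda$.\hfill$\diamond$
\end{definition}

By Proposition~\ref{P:start}, a nondegenerate $V$ satisfies (ii) if and only if $\RR^n$ is a regular slice.

\begin{lemma}\label{L:wall}
 Let $\Lambda=x+L$ be a regular slice and let $\Sigma$ be a face of $A\cap\Lambda$ with direction $M$.
 Then $M$ is thick and closed of rank $r(L)-1$.
 Near some point of $\Sigma$, the set $\Lambda\smallsetminus A$ coincides with $C\cap\Lambda$, where $C$ is a chamber whose type $F\in\calF$ contains $M$.
\end{lemma}

\begin{proof}
 Shrink $\Sigma$ so that it is a face of $\scrA(Y)$ for one fiber $Y$ over $\Lambda$ and lies in $\partial_\Lambda C$ for one chamber $C$, of type $F\in\calF$.
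 As $C\cap\Lambda$ is convex, it coincides with $\Lambda\smallsetminus A$ near $\Sigma$.
 Lemma~\ref{L:face}(3), applied to $Y$, gives $r(M)=r(L)-1$.

 By Lemma~\ref{L:face}(2), there is a generic $v\in V$ over a point $p\in\Sigma$.
 The hypersurface $V_F$ is smooth at $v$, with tangent space $\Theta=T_vV+F_\CC$.
 If $w\in\Theta$ had $p+\re w\in C$, then an arc in $V_F$ with velocity $w$ would enter $\Log^{-1}C$.
 So $\re\Theta$ misses $C-p$.
 It follows that $\Theta=\nu^\perp_\CC$ for a real form $\nu$ of constant sign on $C-p$.
 As $\overline{C}$ contains a neighborhood of $p$ in $p+M$, the form $\nu$ vanishes on $M$.
 Thus $r(F+M)=r(F)$, and $M\subset F$.
 Since $C\cap\Lambda$ is invariant under $F\cap L$, we get $M=F\cap L$, which is closed.

 By Corollary~\ref{C:hypersurface} applied to $Y_M$, for almost every $p\in\Sigma$ the set $\scrA(Y)\cap(p+M)$ is a finite union of amoebas of $M$-fibers.
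 It has interior in $p+M$, so $M$ is thick.
\end{proof}

\begin{lemma}\label{L:descend}
 Let $M$ be a wall of a regular slice $\Lambda=x+L$.
 For almost every $p\in\partial_\Lambda\scrA(V_M)$, the translate $p+M$ is a regular slice.
\end{lemma}

\begin{proof}
 The set $\scrA(V_M)\cap\Lambda$ is the union of the amoebas of the hypersurfaces $Y_M$, for $Y$ a fiber over $\Lambda$, and each of these has stabilizer $M$.
 Corollary~\ref{C:hypersurface} gives (R1).
 We may also assume that $\bar p:=\pi_M(p)$ lies on a face $\Sigma$ of $\pi_M(\scrA(V_M)\cap\Lambda)$, whose second fundamental form is then definite.
 Let $\nu$ be its outer normal at $\bar p$.

 For (R2), write $\RR^n/M=\RR^n/L\times\nu^\perp\times\RR$ with origin $\bar p$, where $0\neq\nu^\perp\subset L/M$ and the last coordinate restricts to $\nu$.
 Let $y'\in V/M$ lie over $\bar p$, with image $y\in V/L$.
 The map $V/M\to V/L$ is a submersion at $y'$, and its fiber has tangent space $\nu^\perp_\CC$.
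 So near $y'$, in logarithmic coordinates, $V/M$ is the graph of a holomorphic function $\varphi(\eta,\zeta)$ of $\eta\in V/L$ and $\zeta\in\nu^\perp_\CC$, with $\varphi(y,0)=0$.
 The amoeba of the fiber lies below $\Sigma$ and $y'$ is isolated over $\bar p$, so $\re\varphi(y,\sqrt{-1}\,\theta)<0$ for small nonzero $\theta\in\nu^\perp$.
 Let $N'$ be a neighborhood of $y'$.
 By the intermediate value theorem, for every small $t>0$ there is a neighborhood $N$ of $y$ such that $\Log N'$ contains the product of $\Log N$ with a neighborhood of $(0,-t)$.
 Taking the same $t$ for all $y'$, condition (R2) for $p+M$ follows from (R2) for $\Lambda$.

 For (R3), consider the chambers $C$ with type in $\calF$.
 By tameness, for almost every $p$, each of the convex sets $\pi_M(C\cap\Lambda)$ either contains $\bar p$, or misses a neighborhood of $\bar p$, or has boundary $\Sigma$ near $\bar p$.
 In the last case it lies on the outer side of $\Sigma$, as $\Sigma$ is curved.
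 Let $q\in A\cap(p+M)$, and suppose that $q\notin\overline{C\cap\Lambda}$ for all $C$ of the first kind.
 Then the inner side of $\pi_M^{-1}(\Sigma)$ in a small neighborhood of $q$ in $\Lambda$ misses $\partial_\Lambda A$.
 This side is connected and contains interior points of $A\cap\Lambda$, so it lies in $A$.
 Hence $q\notin\partial_{p+M}A$.
 Thus every $q\in\partial_{p+M}A$ lies in $\overline{C\cap\Lambda}$ for a chamber $C$ that meets $p+M$, and by convexity $q\in\partial_{p+M}C$.
\end{proof}

\begin{lemma}\label{L:project}
 Let $\Lambda=x+L$ be a regular slice for $V$, and let $M\subsetneq L$ be thick and closed.
 Then $\Lambda$ is a regular slice for $V_M$, and each of its walls for $V_M$ contains $M$ and is a wall for $V$.
\end{lemma}

\begin{proof}
 The subspace $L$ is thick and closed for $V_M$, and $V_M/L=V/L$, so (R1) and (R2) hold.
 Let $\Sigma$ be a small tame face of $\scrA(V_M)\cap\Lambda$.
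 Its direction contains $M$.
 By Lemma~\ref{L:face}(2), a dense set of points $p\in\Sigma$ have a generic point of $V_M$ over them.
 For these, $A\cap(p+M)$ contains the amoeba of an $M$-fiber, and so has dimension $\dim M$.
 Therefore $A\cap(\Sigma+M)$ has dimension $\dim L-1$.
 It lies in $\partial_\Lambda A$, so it contains a face of $A\cap\Lambda$ with the same direction as $\Sigma$.
 By Lemma~\ref{L:wall}, this face meets $\partial_\Lambda\scrA(V_F)$ for some $F\in\calF$ containing $M$, and so does $\Sigma$.
 These $V_F$ are eliminants of $V_M$, and (R3) follows, as $\Sigma$ was arbitrary.
\end{proof}

\begin{lemma}\label{L:circuits}
 A regular slice of rank at least two has at least two walls.
 If\/ $\RR^n$ is a regular slice, its walls are exactly the closed subspaces $F$ for which $V_F$ is a circuit.
\end{lemma}

\begin{proof}
 Let $\Lambda$ have rank at least two.
 It has a wall $M$, as $\emptyset\neq A\cap\Lambda\neq\Lambda$.
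 If there is no other, then almost every translate of $M$ in $\Lambda$ misses $\partial_\Lambda A$, so $A\cap\Lambda$ is invariant under $M$.
 A regular slice $p+M$ from Lemma~\ref{L:descend} then lies in $A$, which is impossible as $r(M)\geq1$.

 Thus if $x+L$ is regular of rank at least two, $L$ is the closure of the sum of two walls.
 By Lemma~\ref{L:descend} and induction on the rank, every wall is the closure of a sum of atoms.
 Conversely, let $V_F$ be a circuit.
 Then $F$ is thick by Lemma~\ref{L:atoms}, and it is the direction of the faces of $\scrA(V_F)$.
 By Lemma~\ref{L:project} it is a wall of $\RR^n$.
\end{proof}

\section{The boundary determines the amoeba}\label{S:main}

For a regular slice $\Lambda$, let $B_\Lambda$ be the intersection of $\Lambda$ with the amoebas $\scrA(V_M)$ of its walls $M$.
Set
\[
   P_\Lambda\ :=\ A\cap\overline{B_\Lambda\smallsetminus A}\,.
\]
This closed tame subset of $\partial_\Lambda A$ contains no face, by Lemma~\ref{L:wall}.
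So it has codimension at least two in $\Lambda$.
Theorem~\ref{T:main} is deduced from the following statement.

\begin{proposition}\label{P:slices}
 Suppose that $\RR^n$ is a regular slice for $V$.
 For every regular slice $\Lambda$ of positive rank, the interior of $B_\Lambda$ in $\Lambda$ lies in $A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 If a point of $\partial A$ were interior to every $\scrA(f_j)$, then $\bigcap_j\scrA(f_j)\smallsetminus A$ would have interior.
 So (i) implies (ii), with the same polynomials.
 If (ii) holds, then $\RR^n$ is a regular slice, and $B_{\RR^n}=\scrB(V)$ by Lemma~\ref{L:circuits}.
 As $A\subset\scrB(V)$ is the closure of its interior, Proposition~\ref{P:slices} gives (iii).
 Taking the $f_j$ to be the circuits shows that (iii) implies (i).
 The last claim follows from Proposition~\ref{P:start} and Lemma~\ref{L:circuits}.
\end{proof}

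\begin{remark}
 The conditions of Theorem~\ref{T:main} are decidable when $V$ is defined over the algebraic numbers.
 By Proposition~\ref{P:start}, (ii) holds exactly when $\dim A=n$, the directions $F$ of the faces of $A$ give hypersurfaces $V_F$, and the sets $\partial\scrA(V_F)$ cover $\partial A$.
 The directions are the kernels of the second fundamental form at sample points of maximal rank in the top cells of a semi-algebraic decomposition of $\exp(\partial A)$.
 The remaining steps use elimination and the Tarski--Seidenberg Theorem.\hfill$\diamond$
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:slices}]
 In rank one the only wall is $L_0$, and $B_\Lambda=A\cap\Lambda$.
 Rank two is treated in Lemmas~\ref{L:motion} and~\ref{L:product} below.
 We use induction on the rank $r\geq3$.

 Let $U$ be the set of interior points of $B_\Lambda$ that are not in $A$, and suppose that $U\neq\emptyset$.
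 Both $U$ and its complement have interior in $\Lambda$, so $\partial_\Lambda U$ has codimension one.
 As $A\cap\partial_\Lambda U\subset P_\Lambda$, the set $\partial_\Lambda U\smallsetminus A$ contains a face of $\scrA(V_M)\cap\Lambda$ for some wall $M$.
 By Lemma~\ref{L:descend} there is a point $p$ of this face for which $\Lambda':=p+M$ is a regular slice, of rank $r-1$.
 A neighborhood of $p$ in $\Lambda'$ lies in $\overline{U}\smallsetminus A$.

 Let $M'$ be any wall of $\Lambda'$.
 By Lemmas~\ref{L:wall} and~\ref{L:project}, both $\RR^n$ and $\Lambda$ are regular slices for $V_{M'}$.
 For that variety $\Lambda$ has rank two, and its walls are among the walls for $V$.
 The case of rank two gives $\overline{U}\subset\scrA(V_{M'})$.
 Hence a neighborhood of $p$ in $\Lambda'$ lies in $B_{\Lambda'}\smallsetminus A$, contrary to the induction hypothesis.
\end{proof}

For the rest of this section, $\RR^n$ is a regular slice, $L_0=0$, and $\Lambda=x+L$ is a regular slice of rank two.
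Its walls $L_1,\dotsc,L_m$ are atoms.
Write $\ell:=\dim L$ and $\ell_j:=\dim L_j$.
By Lemmas~\ref{L:atoms} and~\ref{L:circuits}, we have $2\leq m\leq\ell-2$ and $L_i\cap L_j=0$ for $i\neq j$.
Let $U$ be as in the last proof.
We must show that it is empty.

Let $H$ be an irreducible hypersurface in a torus of dimension $\ell$.
The fibers of $\Log$ on $H$ have dimension at most $\ell-1$.
Call $p$ a \demph{center} of $H$ if equality holds at $p$.
(The pinching points of~\cite{Mi00} are examples.)
The fiber is then totally real and Zariski dense in $H$, so $H$ is invariant under the reflection $z\mapsto e^{2p}/\overline{z}$.
Composing two such reflections shows that any two centers differ by an element of the stabilizer of $H$.

\begin{lemma}\label{L:motion}
 If $\ell_j\leq\ell-3$ for every $j$, then $U=\emptyset$.
\end{lemma}

The idea is to move a point of $U$ within $B_\Lambda$, along an intersection of rotated eliminants, until it reaches $A$.

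\begin{proof}
 Translating by points over $x$, we regard the fibers over $\Lambda$ as subvarieties of $\TT_L$ and identify $\Lambda$ with $L$.
 Annihilators are taken in $L_\CC$ and its dual.
 Suppose that $U\neq\emptyset$.
 There are fibers $Y_1,\dotsc,Y_m$ over $\Lambda$ such that the amoebas of the hypersurfaces $H_j:=(Y_j)_{L_j}$ contain a common nonempty open subset of $U$.
 Set
 \[
   \widetilde B\ :=\ \{z\in H_1\times\dotsb\times H_m\mid \Log z_1=\dotsb=\Log z_m\}\,,
 \]
 which maps to $B_\Lambda$.
 Let $\nu_j\in L_{j,\CC}^\perp$ be a conormal to $H_j$ at $z_j$, and let $E(z)$ be the span of $\nu_1,\dotsc,\nu_m$.
 By Corollary~\ref{C:hypersurface}, there is a nonempty open set $O\subset\widetilde B$ over $U$ on which each $z_j$ is a smooth point of $H_j$ where both $\Log$ and the Gauss map $H_j\to\PP(L_{j,\CC}^\perp)$ are submersions, and on which $\dim E(z)$ is constant, say $\ell-d$.
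 It is a manifold of dimension $e:=\ell+m(\ell-2)$.

 The map $\mu(z):=(z_1/z_2,\dotsc,z_1/z_m)$ sends $\widetilde B$ to a compact torus.
 Its fibers are complex varieties, namely intersections of rotations of the $H_j$.
 On $O$, the kernel of its differential is the diagonal copy of $E(z)^\perp$, so $\mu$ has constant rank $e-2d$.
 For $z\in O$, let $X_z$ be the irreducible component of the fiber of $\mu$ through $z$.
 It has complex dimension $d$ and tangent space $E(z)^\perp$ at $z$.

 \smallskip
 {\it Step 1. After shrinking $O$, the points of $X_z$ over $A$ form a set of real dimension at most $2d-2$, for all $z\in O$.}

 Let $\widetilde P\subset\widetilde B$ be the preimage of $P_\Lambda$.
 The centers of $H_j$ lie in a translate of $L_j$.
 The parts of $\widetilde P$ over the points that are centers of none, of exactly one, and of several of the $H_j$ have dimensions at most
 \[
   (\ell-2)+m(\ell-2)\,,\qquad (\ell-3)+m(\ell-2)+1\,,\qquad\mbox{and}\qquad m(\ell-2)+m\,,
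 \]
 respectively.
 So $\dim\widetilde P\leq e-2$.
 The values of $\mu$ whose fibers meet $\widetilde P$ in dimension at least $2d-1$ therefore form a set of dimension less than $e-2d$, and we shrink $O$ to avoid them.
 Then $X_z\smallsetminus\widetilde P$ is connected, and it contains $z$, which lies over $U$.
 As $A\cap B_\Lambda\smallsetminus P_\Lambda$ is open and closed in $B_\Lambda\smallsetminus P_\Lambda$, no point of $X_z\smallsetminus\widetilde P$ lies over $A$.

 \smallskip
 {\it Step 2. If $z\in O$ and $v$ is a generic point of\/ $Y_i$ with $v\in z_i\TT_{L_i}$, then}
 \begin{equation}\label{Eq:conormal}
   (T_vY_i)^\perp\ \subset\ E(z)\,.
 \end{equation}

 The variety of pairs $(z',v')\in X_z\times Y_i$ with $v'\in z'_i\TT_{L_i}$ is smooth of dimension $d+\ell_i-1$ at $(z,v)$.
 Let $\widehat X$ be its irreducible component through this point, with the pairs for which $v'\TT_{L_i}\subset Y_i$ removed.
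 Consider the map $\widehat X\to\TT_{L_i}$ given by $v'/z'_i$.
 The image of its differential at $(z,v)$ contains the hyperplane $T_vY_i\cap L_{i,\CC}$.
 If~\eqref{Eq:conormal} fails, then $T_zX_z\not\subset T_vY_i$, so the image also contains a vector outside $T_vY_i$.
 The map is then dominant.
 The compact subtorus of $\TT_{L_i}$ is Zariski dense, so its preimage in $\widehat X$ has real dimension at least $\ell_i+2(d-1)$.
 This preimage projects to $X_z$ with fibers of real dimension at most $\ell_i-1$.
 Its image has dimension at least $2d-1$ and lies over $\scrA(Y_i)\subset A$, contradicting Step~1.

 \smallskip
 {\it Step 3. The inclusions~\eqref{Eq:conormal} are impossible.}

 Each projection $O\to H_j$ is a submersion, so we may choose $z\in O$ with every $z_j$ generic in $H_j$.
 Let $v$ range over the generic points of an $L_j$-fiber in $Y_j\cap z_j\TT_{L_j}$.
 The restrictions of the spaces $(T_vY_j)^\perp$ to $L_{j,\CC}$ are the conormal lines of this fiber, and these span $L_{j,\CC}^*$ by Corollary~\ref{C:hypersurface}.
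 So $E(z)$ surjects onto $L_{j,\CC}^*$, and
 \[
   \dim\bigl(E(z)\cap L_{j,\CC}^\perp\bigr)\ \leq\ m-\ell_j\ \leq\ \ell-\ell_j-2\,.
 \]
 Near the image of $z_j$, the fiber of $\Log$ on $H_j/L_j$ is a totally real manifold of dimension $\ell-\ell_j-2$, and the Gauss map of $H_j/L_j$ is a local isomorphism.
 The image of this manifold is totally real, so it does not lie in $\PP(E(z)\cap L_{j,\CC}^\perp)$, which has complex dimension at most $\ell-\ell_j-3$.
 Thus, changing only $z_j$, we obtain $z'\in O$ with $\nu'_j\notin E(z)$.

 Since $\dim E(z')=\dim E(z)$, the vector $\nu_j$ is not in the span $E_j$ of the other $\nu_i$, and $E(z)\cap E(z')=E_j$.
 This holds for every $j$, so $\nu_1,\dotsc,\nu_m$ are independent.
 Take a generic $v\in Y_1$ in $z_1\TT_{L_1}$.
 For $j\neq1$, applying~\eqref{Eq:conormal} to both $z$ and $z'$ gives $(T_vY_1)^\perp\subset E_j$.
 Hence $(T_vY_1)^\perp\subset\CC\nu_1$, although $Y_1$ has codimension two.
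\end{proof}

\begin{lemma}\label{L:product}
 If $\ell_j\geq\ell-2$ for some $j$, then $U=\emptyset$.
\end{lemma}

\begin{proof}
 By Lemma~\ref{L:atoms}, after renumbering we have $m=2$, $L=L_1\oplus L_2$, and $\ell_1=2$.
 The $L$-fiber through a generic point $v$ is $vG(v)G'(v)$, where $G(v)\subset\TT_{L_1}$ is a nondegenerate irreducible curve and $G'(v)\subset\TT_{L_2}$ is a hypersurface.
 These are determined by $v$, so the coefficients of their normalized equations are rational functions on $V$ defined over $\Bbbk$.

 Fix a rational splitting $\RR^n=\RR^n/L\times L_1\times L_2$.
 Each fiber $Y_a$ over $\Lambda$ lies over a generic point $y_a\in V/L$.
 It therefore extends to a holomorphic family of such products $Y_a(y)$, for $y$ in a neighborhood $N_a$ of $y_a$, with amoebas
 \[
    \{\Log y\}\times A_a(y)\times A'_a(y)\,.
 \]
 These families exhaust $V$ over a small tame neighborhood $W$ of $\pi_L(x)$.
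 Write $A_a$ and $A'_a$ for the factors at $y_a$.
 Then $A\cap\Lambda=\bigcup_a A_a\times A'_a$ and $B_\Lambda=(\bigcup_a A_a)\times(\bigcup_a A'_a)$.

 Suppose that $U\neq\emptyset$.
 Choose $(x_1,x_2)\in U$ so that whenever $x_2\in A'_b$, it is the image of a point at which $\Log$ is a submersion on the corresponding hypersurface.
 Let $S\neq\emptyset$ be the set of these indices $b$, and fix $a$ with $x_1\in A_a$.
 After shrinking the neighborhoods, there is a tame neighborhood $N$ of $x_2$ that lies in every $A'_b(y)$ for $b\in S$ and misses every $A'_b(y)$ for $b\notin S$.
 Within $W\times L_1\times N$ we then have
 \[
   A\ =\ Z\times N\qquad\mbox{and}\qquad \scrA(V_{L_2})\ =\ Z'\times N\,,
 \]
 where $Z\subset Z'$ are closed tame subsets of $W\times L_1$.
 As $(\pi_L(x),x_1)\notin Z$, we may assume that no set $\{\Log y\}\times A_a(y)$ lies in $Z$.
 We distinguish two cases.

 \smallskip
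 {\it Case 1. For a dense set of $y\in N_a$, the curve in $Y_a(y)$ has no center.}

 The direction of any face of $A$ in $W\times L_1\times N$ contains $L_2$.
 By Lemma~\ref{L:wall} for the slice $\RR^n$, each such face has a point near which its outer side misses $\scrA(V_{L_2})$.
 So $Z\cap\overline{Z'\smallsetminus Z}$ has codimension at least two in $W\times L_1$, and its fibers over a dense open subset of $W$ are finite.
 Let $b\in S$.
 By (R2) there is $y\in N_a$, whose curve $G$ has no center, such that $\Log y$ lies in this open subset and equals $\Log y'$ for some $y'\in N_b$.

 Only finitely many points of $G$ lie over $Z\cap\overline{Z'\smallsetminus Z}$.
 The rest of $G$ is connected and its image does not lie in $Z$, so that image misses $Z$.
 In particular it lies in one component of the complement of $A_b(y')$.
 Thus the amoeba of $G$ lies in a half-plane, which is impossible.

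 \smallskip
 {\it Case 2. For a nonempty open set of $y\in N_a$, the curve in $Y_a(y)$ has a center.}

 Let $\sum c_\alpha(v)z^\alpha$ be the equation of $G(v)$.
 If $G(v)$ has a center $p$, then the support is invariant under a reflection $\alpha\mapsto\beta-\alpha$, and $\overline{c_\alpha}e^{2p\cdot\alpha}=\lambda c_{\beta-\alpha}$ for some $\lambda$.
 For integers $k_\alpha$ with $\sum k_\alpha=0$ and $\sum k_\alpha\alpha=0$, the rational functions $\prod c_\alpha^{k_\alpha}$ and $\prod c_{\beta-\alpha}^{k_\alpha}$ are thus complex conjugates on an open subset of $V$.
 Hence they are constant.
 These functions determine $G(v)$ up to translation, so all $L_1$-fibers are translates of one curve $G$ with a center.
 Choose the origin of $L_1$ so that $A_a=\scrA(G)$ and the center is $0$.
 Then $A_a=-A_a$, and $A_b=A_a+w_b$ for some $w_b\in L_1$.

 Set $Z_0:=\bigcup_{b\in S}A_b$.
 The set $Z_0\cap\overline{A_a\smallsetminus Z_0}$ is finite, as its product with $N$ lies in $P_\Lambda$.
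 The fiber of $G$ over $0$ is the fixed locus of an anti-holomorphic involution.
 So its complement in the smooth part of $G$ is either connected or has two components that are exchanged.
 Choose a component whose image does not lie in $Z_0$, and let $Q$ be the closure of this image, which adds only finitely many points.
 Then $A_a=Q\cup-Q$.
 By connectedness, as in Case~1, $Q\cap Z_0$ is finite and $Q$ lies in a half-plane.
 For the same reason, either $-Q\subset Z_0$ or $-Q\cap Z_0$ is finite.

 Suppose that $-Q\subset Z_0$.
 For $b\in S$, the map $u\mapsto w_b-u$ sends the finite set $Q\cap A_b$ to $(w_b-Q)\cap A_a$.
 Hence all but finitely many points of $-Q$ lie in $\bigcup_{b\in S}(w_b+Q)$.
 Then $A_a$ lies in a half-plane, which is impossible.

 Otherwise $A_a\cap A_b$ is finite for $b\in S$, so $w_b\neq0$.
 As $0$ is the only center, the pairs $(g,g')\in G\times G$ with $\Log(g/g')=w_b$ form a set of dimension at most one.
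 But division $G\times G\to\TT_{L_1}$ is dominant, so this set has dimension at least two.
 This contradiction completes the proof.
\end{proof}

\section{The excess is flat}\label{S:excess}

In this section $V$ satisfies the conditions of Theorem~\ref{T:main}, $L_0=0$, and all chambers are those of circuits.
Theorem~\ref{T:excess} rests on the following lemma.

\begin{lemma}\label{L:one}
 Suppose that no reduced amoeba of a circuit has a flat disc in its boundary, and let $L$ be an atom.
 For a dense set of the translates $\Lambda$ of $L$ that lie in $\scrA(V_L)$, the set $A\cap\Lambda$ is nonempty and each component of $\Lambda\smallsetminus A$ lies in a single chamber.
\end{lemma}

An atom that is not contained in a closed subspace $F$ meets it in $0$.
So the hypothesis implies that
\begin{equation}\label{Eq:noflat}
 \begin{minipage}{0.82\textwidth}
  the boundary of a chamber of type $F$ contains no open subset of a translate of an atom that is not contained in $F$.
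 \end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:excess}]
 The first claim adapts the proof of~\cite[Lem.~5.5]{NS}.
 The tame set $K:=\scrB(V)\smallsetminus A$ is nowhere dense, so it lies in the union of the boundaries of the chambers.
 Near any point $x$ of a dense open tame subset of $K$, the set $K$ is a manifold that is contained in or disjoint from the closure of each chamber.
 If $x\in\overline{C}$, a supporting hyperplane to $C$ at $x$ contains $x+T_xK$.
 So near $x$, the space $x+T_xK$ misses every chamber, and it coincides with $K$.
 Thus $K$ lies in finitely many translates of rational subspaces of dimension at most $\dim K$.
 No face of the amoeba of a circuit is flat, by Corollary~\ref{C:hypersurface}, so $\dim K\leq n-2$.

 For the second claim we use induction on $c$, the case $c=1$ being trivial.
 Suppose that there are no flat discs and that $x\in K$.
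 Let $L$ be an atom.
 By Lemmas~\ref{L:project} and~\ref{L:circuits}, $V_L$ satisfies (ii) and its circuits are circuits of $V$.
 So $x\in\scrA(V_L)$ by induction.
 Choose translates $x_i+L$ as in Lemma~\ref{L:one} with $x_i\to x$.
 A ball of fixed radius about $x_i$ in $x_i+L$ misses $A$, and so lies in a chamber.
 Passing to a subsequence, this is one chamber $C$.
 Its type does not contain $L$, as $x_i+L$ meets $A$.
 In the limit, a ball about $x$ in $x+L$ lies in $\overline{C}$.
 Since $C$ is convex and $x\notin C$, this ball lies in $\partial C$, contradicting~\eqref{Eq:noflat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:one}]
 For a circuit $V_F$, let $S_F$ consist of the points of $\partial\scrA(V_F)$ that lie on no face or at which the normal annihilates $F'$ for another circuit $V_{F'}$.
 It is tame and invariant under $F$, and $\dim S_F\leq n-2$ by Corollary~\ref{C:hypersurface}.
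 Choose a finite tame analytic stratification of $\RR^n$ in which $A$, the chambers, the sets $S_F$, and the closures of strata are unions of strata.
 The translates $\Lambda$ of $L$ that are transverse to all strata and contain the amoeba of an $L$-fiber are dense among those in $\scrA(V_L)$.
 Fix one, and let $D$ be a component of $\Lambda\smallsetminus A$.

 As $A\cap\Lambda$ is a union of hypersurface amoebas, $D$ is convex.
 It contains no line, by Corollary~\ref{C:hypersurface} applied to an $L$-fiber.
 Since $\dim L\geq2$, its boundary $\partial D$ is a connected topological manifold whose convex hull is $\overline{D}$.
 A dense subset of $\partial D$ lies in strata of codimension one.
 Near such a point the complement of $A$ coincides with a chamber, by Theorem~\ref{T:main}, and this chamber is unique by Corollary~\ref{C:hypersurface}.
 If it is always the same chamber, then it contains $D$.

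 Suppose that it is not.
 Strata of codimension three or more do not disconnect $\partial D$.
 So some $e\in\partial D$, lying on a stratum $E$ of codimension two, is a limit both of points of $\partial D$ with chamber $C$ and of points $e_i\in\partial D$ with chamber $C'\neq C$.
 Let $F$ and $F'$ be the types of $C$ and $C'$.

 We claim that $e\in S_F$.
 Otherwise $e$ lies on a face of $\scrA(V_F)$, with normal $\nu$, and $F'\neq F$.
 Let $\nu'$ be a limit of unit normals to $\partial C'$ at the points $e_i$.
 It annihilates $F'$, and both $\nu$ and $\nu'$ annihilate $T_eE$, as $E\subset\overline{C}\cap\overline{C'}$.
 The restriction $\nu'|_L$ supports $D$ at $e$, and hence also supports $C\cap\Lambda$, so it is a multiple of $\nu|_L$.
 Since $T_eE+L=\RR^n$, the forms $\nu$ and $\nu'$ are proportional.
 Then $\nu$ annihilates $F'$, which proves the claim.

 Thus $E+F\subset S_F$ has the same dimension as $E$, so $E$ contains an open subset of a translate of $F$.
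 We next find a chamber $C''$ of a type $F''\neq F$ with $e\in\overline{C''}$.
 If $F'\neq F$, take $C''=C'$.
 If $F'=F$, then segments in $D$ from $C$ to $C'$ meet $\scrA(V_F)$, so $e$ is a limit of interior points of $\scrA(V_F)\smallsetminus A$.
 By Theorem~\ref{T:main}, chambers of other types are dense in that interior, and this provides $C''$.

 Now $E\subset\overline{C''}\cap A\subset\partial C''$.
 As $F$ contains an atom that is not contained in $F''$, this contradicts~\eqref{Eq:noflat}.
\end{proof}

\end{document}
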